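# On the Memory Complexity of High-Accuracy Entropy Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time-invariant machine with $S$ states reads an unlimited stream of independent samples from an unknown distribution on $n$ symbols. In the long run it must report the entropy of the distribution to within $\varepsilon$, with probability at least $1-\delta$. Up to logarithmic factors, the best known machine has $n/\varepsilon^2$ states, and the best known lower bound is $n+1/\varepsilon$. We show that $\tilde O(n/\varepsilon+1/\varepsilon^2)$ states suffice and that $\Omega(\varepsilon^{-2}\log^2 n\,\log(1/\delta))$ are necessary. For every $\varepsilon\le 1/n$ this determines the memory complexity: it is $\varepsilon^{-2}\log(1/\delta)$, up to a factor polylogarithmic in $n$. For larger $\varepsilon$ a gap remains. We show that $n/\varepsilon$ is not the answer there either, since $\tilde O(n/\varepsilon^{13/14})$ states suffice when $n\ge\varepsilon^{-4}$.

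## 1 Introduction

Estimating the Shannon entropy of a distribution from samples is a basic problem of statistics and information theory, and the number of samples it requires is well understood. When samples are plentiful, a different question matters: how small can the device that processes them be? We study this question in the model of Berg, Ordentlich and Shayevitz (2025), where the stream is infinite and the only resource counted is the number of memory states.

Let $X_1,X_2,\ldots$ be independent samples from an unknown distribution $p$ on $[n]$, with entropy $H(p)=-\sum_i p_i\log p_i$. An *$S$-state estimator* has an initial state $M_0\in[S]$, a possibly randomized update rule $\Phi$, and an output map $\hat H:[S]\to[0,\log n]$. Its state at time $t$ is
$$M_t=\Phi(M_{t-1},X_t).$$
The rule is the same at all times and uses fresh randomness at each step, so any clock or random seed must be kept in the state. The *memory complexity* $S^*(n,\varepsilon,\delta)$ is the least $S$ for which some estimator satisfies
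$$\sup_p\ \limsup_{t\to\infty}\ \Pr\big(|\hat H(M_t)-H(p)|>\varepsilon\big)\le\delta .$$
Throughout, $n\ge2$, $0<\varepsilon\le 1/50$ and $0<\delta\le1/4$.

Berg et al. (2025) proved that
$$\Omega\Big(n+\frac{\log n}{\varepsilon}\Big)\ \le\ S^*(n,\varepsilon,\delta)\ \le\ O\Big(\frac{n\log^4 n}{\varepsilon^2\delta}\Big), \tag{1}$$
where the upper bound requires $\varepsilon$ to exceed a threshold of at least $10^{-5}$ bits. These bounds nearly agree for constant $\varepsilon$, but they leave the dependence on the accuracy open. The product $n/\varepsilon^2$ has a natural explanation. A machine uses $n$ states to remember the symbol whose probability it is examining, it uses $1/\varepsilon^2$ states to maintain an average, and it appears to need both at once.

We show that it does not. We write the entropy as a short sum of terms, each of which is cheap to measure on its own. Storing one term while measuring the next would lose this saving, so the machine adds the terms one binary digit at a time, starting from the least significant.

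**Theorem 1.**
$$S^*(n,\varepsilon,\delta)=O\Big(\frac n\varepsilon\log^{10}\frac n\varepsilon+\frac{\log^8 n\,\log(1/\delta)}{\varepsilon^2}\Big).$$

**Theorem 2.**
$$S^*(n,\varepsilon,\delta)=\Omega\Big(\frac{\log^2 n\,\log(1/\delta)}{\varepsilon^2}\Big).$$

When $\varepsilon\le1/n$, the first term of Theorem 1 is $O(\varepsilon^{-2}\log^{10}n)$. In this whole range the two bounds therefore have the same dependence on $\varepsilon$ and $\delta$, and differ by a factor $O(\log^8 n)$. At high accuracy, estimating entropy takes hardly more states than estimating the bias of one coin.

Every estimator has $\Omega(1/\varepsilon)$ possible outputs, so a machine that can hold any symbol next to any output has $\Omega(n/\varepsilon)$ states. One might thus expect Theorem 1 to be tight for large alphabets too. This is false.

**Theorem 3.** *For fixed $\delta$ and all $n\ge\varepsilon^{-4}$,*
$$S^*(n,\varepsilon,\delta)=O\big(n\,\varepsilon^{-13/14}\log^{C}n\big),$$
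*where $C$ is an absolute constant.*

We do not determine $S^*$ for $1/n\ll\varepsilon\ll1$, and we have not optimized the exponent $13/14$ or the logarithmic factors. For constant $\varepsilon$, the upper bound in (1) is better than ours. Our machines also wait for exponentially rare events, so they say nothing about estimation from polynomially many samples.

## 2 Related work

The theory of time-invariant finite-memory inference goes back to Hellman and Cover (1970). For the bias of a coin, Samaniego (1973) gave a machine with $O(1/\varepsilon^2)$ states, and Leighton and Rivest (1986) proved it optimal using the Markov chain tree theorem. Jain and Tyagi (2018) revisited this bound through exponential families, and attained it with a counter whose stationary law has Gaussian shape. Our proof of Theorem 2 follows these methods, and Lemma 7 also uses Gaussian weights.

Without memory constraints, entropy estimation takes $\Theta\big(n/(\varepsilon\log n)+\varepsilon^{-2}\log^2n\big)$ samples (Valiant and Valiant, 2011; Jiao et al., 2015; Wu and Yang, 2016). Acharya et al. (2019) and Aliakbarpour et al. (2022) gave streaming estimators with $O(\log(n/\varepsilon))$ bits, that is, $(n/\varepsilon)^{O(1)}$ states. Lyu and Huang (2026) recently found the optimal trade-off between samples and bits. They also show that the minimum memory is $\Theta(\log(n/\varepsilon))$ bits, which does not fix the polynomial order of $S^*$. The closest work to ours is Berg et al. (2025). The $\Omega(n)$ term in (1) comes from the uniformity testing bound of Berg, Ordentlich and Shayevitz (2022). Like the tester in that paper, our machines run smaller machines in sequence so that their sizes add.

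Several of our tools are known in other settings:

- Tossing a coin a Poisson number of times to obtain an exponential is standard in exact simulation (Beskos et al., 2006).
- Zhang (2012) expressed entropy through the probability of seeing a new symbol. We preserve that probability by hashing with a lossless expander (Capalbo et al., 2002).
- Our telescoping sum is of the kind used in multilevel Monte Carlo (Giles, 2008), and our digit-by-digit reconstruction is that of phase estimation (Kitaev, 1995). Lyu and Huang (2026) also pass a residue between phases, in a model with a free clock.
- Theorem 3 uses Maurey's sampling argument (Pisier, 1981) and polynomial fingerprints. Its case distinction resembles the compress-or-random arguments of catalytic computation (Cook et al., 2025).

## 3 Preliminaries

### 3.1 Notation and routines

Logarithms are natural unless a base is shown, and $\ell=\lceil\log_2 n\rceil$. We write $p(B)=\sum_{i\in B}p_i$, and $[y]_I$ for the point of an interval $I$ nearest to $y$. The notation $\tilde O$ treats $\delta$ as fixed and hides powers of $\log(n/\varepsilon)$.

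A *routine* is a machine with absorbing output states that is absorbed with probability one under every $p$. If its output is within $\varepsilon$ of $H(p)$ with probability at least $1-\delta$, then clipping its outputs to $[0,\log n]$ gives a valid estimator.

Running routines in sequence adds their numbers of states. Running a routine while *holding* a value from a set of size $m$ multiplies its number of states by $m$, and the routine may depend on the held value. Every call reads fresh samples, so its guarantee holds conditionally on the past. A transition may ignore its sample and apply any randomized map to the held values.

### 3.2 Coin sums

For $u\in(0,1)$ and $x\in[0,1]$, let
$$c_u(x)=\frac{x(1-x)}{x+u(1-x)}\in[0,1],\qquad\text{so that}\qquad\int_0^1c_u(x)\,du=-x\log x. \tag{2}$$

For any $B\subseteq[n]$, a routine with $O(1)$ states can toss a coin with heads probability $c_u(p(B))$. It outputs tails if the first sample lies in $B$. Otherwise it keeps reading. It outputs heads at a sample in $B$, and at each sample outside $B$ it outputs tails with probability $u$.

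A *coin sum* is an expression
$$f(p)=w_0+\sum_{l=1}^N w_l\,c_{u_l}(p(B_l)),\qquad N\ge 1,$$
with real coefficients. Its *length* is $N$ and its *weight* is $W=\sum_{l\ge1}|w_l|$. It has *spread* at most $R$ if its values, over all $p$, lie in an interval of length $R$.

Discretizing (2) approximates the entropy by a coin sum. The next two lemmas are proved in the appendix.

**Lemma 4.** *There are a set $U\subset(0,1)$ of size $O(\log^2(n/\varepsilon))$ and numbers $\omega_u>0$ such that*
$$F(p)=\sum_{u\in U}\omega_u\sum_{i=1}^n c_u(p_i)$$
*satisfies $|F(p)-H(p)|\le\varepsilon/4$ for all $p$. Moreover, $\sum_{u\le t}\omega_u\le2t$ for all $t>0$, and $\sum_{u>1/n}\omega_u/u\le\ell$.*

The weight of $F$ is of order $n$. Merging symbols lowers the weight, at some cost in accuracy.

**Lemma 5.** *Let $j\ge0$ be an integer, $u\in(0,1)$, $m=\lceil2^j/u\rceil$ and $D=2^{j+1}\ell$. There are maps $h_1,\ldots,h_D:[n]\to[m]$ such that, for all $p$,*
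$$0\le\sum_{i=1}^nc_u(p_i)-\frac1D\sum_{d=1}^D\sum_{b=1}^m c_u\big(p(h_d^{-1}(b))\big)\le\frac{26\cdot2^{-j}}{u}.$$

For $t\ge1/n$, let $F_{j,t}$ be obtained from $F$ by replacing the inner sum, for every $u>t$, with its hashed version from Lemma 5. It has nonnegative coefficients and no constant term. Since $m\le2^{j+1}/u$, the two lemmas give
$$0\le F-F_{j,t}\le26\ell\,2^{-j},\qquad \text{weight}\le2nt+2^{j+1}\ell,\qquad \text{length}\le|U|\Big(n+\frac{4^{j+1}\ell}{t}\Big). \tag{3}$$
In particular, $G_j:=F_{j,2^j/n}$ has weight $O(2^j\ell)$ and length $O(2^j\ell n|U|)$, and $G_\ell=F$.

## 4 Upper Bounds

We first show how to measure a single coin sum. The starting point is an event whose probability is nearly proportional to $e^{\lambda f(p)}$.

**Lemma 6.** *Let $f$ be a coin sum of length $N$ and weight $W$, and let $\lambda\ge0$ and $0<\zeta\le1/2$. There are a constant $A_\lambda>0$ and a routine, called a $\lambda$-trial, with $O(\lambda W+N\log(N/\zeta))$ states, such that for all $p$,*
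$$(1-\zeta)A_\lambda e^{\lambda f(p)}\le\Pr(\text{the trial passes})\le A_\lambda e^{\lambda f(p)}.$$

*Proof.* Exchange heads and tails in the terms with $w_l<0$. Then $f=w_0'+\sum_l|w_l|y_l$, where $y_l$ is the heads probability of the $l$-th coin and $w_0'$ is a constant. Put $\mu_l=\lambda|w_l|$ and $T_l=\lceil2\mu_l+\log(N/\zeta)\rceil$.

For $l=1,\ldots,N$ in turn, draw $t\in\{0,\ldots,T_l\}$ with probability proportional to $\mu_l^t/t!$, and toss the $l$-th coin $t$ times. The trial passes if every toss is heads. The routine holds only $l$ and the number of remaining tosses, so it has $O(\sum_lT_l)$ states.

Up to a factor independent of $p$, the probability of passing is
$$\prod_l\sum_{t\le T_l}\frac{(\mu_ly_l)^t}{t!}=\prod_le^{\mu_ly_l}\Pr\big(\mathrm{Poisson}(\mu_ly_l)\le T_l\big).$$
Each Poisson tail is at most $e^{(e-1)\mu_l-T_l}\le\zeta/N$, and the claim follows. ∎

**Lemma 7.** *Let $f$ be a coin sum of length $N$ and weight $W$. Let $I$ be an interval of length $R>0$ whose endpoints are multiples of $\eta>0$. Let $0<\gamma\le1/2$ and $\Lambda=\log(2NR/\eta)$.*

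*(a) There is a routine with*
$$O\Big(\frac R\eta\Big(\frac W\eta\log\frac1\gamma+N\Lambda\Big)\Big)$$
*states that outputs a multiple $k\eta$ of $\eta$. For every $p$, with probability at least $1-\gamma$, $|k\eta-[f(p)]_I|\le\eta$.*

*(b) For every integer $g\ge1$, there is a routine with*
$$O\Big(\Big(\frac R\eta+g^2\Big)\frac W\eta\log\frac1\gamma+\Big(g+\frac R{g\eta}\Big)N\Lambda\Big)$$
*states that outputs $k\bmod g$, for a random integer $k$ with the same guarantee.*

We call the routine in (a) *measuring $f$ on $I$ at resolution $\eta$*.

*Proof.* After subtracting a multiple of $\eta$ from $f$, we may assume that $I=[0,(K-1)\eta]$, where $K=R/\eta+1$. Put $y=f(p)/\eta$, $\beta=2\log(8/\gamma)$ and $\lambda=2\beta/\eta$. All trials use $\zeta=1/(2K)$. For part (a), take $g=1$.

Write $k\in\{0,\ldots,K-1\}$ as $k=ag+r$ with $0\le r<g$, and define a distribution by
$$\nu(k)\propto e^{-\beta k^2}A_{g\lambda}^{-a}A_{r\lambda}^{-1}.$$
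A round draws $k\sim\nu$, runs $a$ independent $g\lambda$-trials, and then runs one $r\lambda$-trial. If any trial fails, a new round begins. Otherwise the routine halts.

A round has at most $K$ trials, and $(1-\zeta)^K\ge1/2$. So the probability that it draws $k$ and halts lies between $\frac12Ze^{-\beta(k-y)^2}$ and $Ze^{-\beta(k-y)^2}$, for some $Z>0$ that does not depend on $k$. In particular, the routine halts almost surely.

If $y\in[0,K-1]$, some $k$ is within $1/2$ of $y$. Hence the final $k$ has $|k-y|>1$ with probability at most
$$2e^{\beta/4}\cdot2\sum_{i\ge1}e^{-\beta i^2}\le8e^{-3\beta/4}\le\gamma .$$
If $y\notin[0,K-1]$, the Gaussian weight at distance $i$ from the nearer endpoint is at most $e^{-\beta i^2}$ times the weight at that endpoint. The same bound follows, with the endpoint in place of $y$.

To save states, the round reveals $k$ gradually. It holds the number $a'$ of $g\lambda$-trials passed so far, and declares $a=a'$ with probability $\nu(a=a'\mid a\ge a')$. In part (a), $k=a$ and the $0$-trial always passes, so the routine outputs $a\eta$ at this point. In part (b), the same transition draws $r$ from $\nu(\cdot\mid a)$ and discards $a$. The routine then holds only $r$ during the last trial, and outputs $r$.

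Thus there are at most $(K-1)/g$ copies of the $g\lambda$-trial, and in part (b) also one $r\lambda$-trial for each $r<g$. Lemma 6 gives both counts. ∎

As a warm-up, apply Lemma 7(a) to $F$, which has spread $O(\log n)$, weight $O(n)$ and length $\tilde O(n)$. This gives $\tilde O(n/\varepsilon^2)$ states, with no lower limit on $\varepsilon$. To do better, note that the $1/\eta^2$ term in Lemma 7(a) depends only on the *product* of spread and weight.

### 4.1 Proof of Theorem 1

By (3), the difference $G_j-G_{j-1}$ has weight $\tilde O(2^j)$ and spread $\tilde O(2^{-j})$, so each such difference is cheap to measure. The next lemma adds the measurements without multiplying their costs. Early stages need fine resolution but hold few digits, and late stages hold many digits but need only coarse resolution.

**Lemma 8.** *Let $f_1,\ldots,f_J$ be coin sums, where $f_j$ has length, weight and spread at most $N_j$, $W_j$ and $R_j$. Suppose that $R=\sum_jR_j\ge\varepsilon$, and let $\Lambda=\log(2JR\max_jN_j/\varepsilon)$. There is a routine that outputs $\sum_jf_j(p)$ to within $\varepsilon$, with probability at least $1-\delta$, using*
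$$O\Big(\frac{J^4\log(J/\delta)}{\varepsilon^2}\sum_jR_jW_j+\frac{J^3\Lambda^2}{\varepsilon}\sum_jR_jN_j\Big)$$
*states.*

*Proof.* Let $v=\sum_jf_j(p)$, $P_i=2^{i+3}\varepsilon$ and $\eta_i=2^i\varepsilon/J$. The stages are $i=0,\ldots,i^*$, where $i^*$ is the first index with $P_{i^*}\ge4R$. Then $2^{i^*}\le R/\varepsilon$.

*One stage.* For each $j$ in turn, stage $i$ obtains a multiple of $\eta_i$ within $\eta_i$ of $f_j(p)$. If $R_j\le\eta_i$, one fixed multiple works for all $p$. Otherwise we measure $f_j$ on an interval of length at most $3R_j$ that contains its values, with failure probability $\gamma_i=\delta2^{-i-1}/J$. The results are added modulo $P_i$, in an accumulator with $8J$ values. Let $z_i$ be its final content.

With probability at least $1-\delta$, no measurement in any stage fails. Assume this from now on. Then $z_i$ is within $J\eta_i=P_i/8$ of $v$ on the circle $\mathbb R/P_i\mathbb Z$.

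*Combining the stages.* After stage $i$ the routine keeps only a residue $y_i$ modulo $P_i$, which is a multiple of $\eta_0$ and is within $\varepsilon$ of $v$ on that circle. We start with $y_0=z_0$.

For $i\ge1$, two antipodal residues modulo $P_i$ reduce to $y_{i-1}$ modulo $P_{i-1}$. One of them is within $\varepsilon$ of $v$, and hence within $\varepsilon+P_i/8<P_i/4$ of $z_i$. The other is then farther than $P_i/4$ from $z_i$. So we let $y_i$ be the one closer to $z_i$.

Finally, $v$ lies in a known interval of length $R$, and $R/2+\varepsilon<P_{i^*}/2$. The representative of $y_{i^*}$ nearest to the midpoint of this interval is therefore within $\varepsilon$ of $v$, and the routine outputs it.

*Number of states.* Stage $i$ holds the accumulator and, if $i\geq1$, the residue $y_{i-1}$. Together they take $O(J^22^i)$ values. By Lemma 7(a), the measurements of this stage use
$$O\Big(J^22^i\sum_j\frac{R_j}{\eta_i}\Big(\frac{W_j}{\eta_i}\log\frac1{\gamma_i}+N_j\Lambda\Big)\Big)=O\Big(\frac{J^4(i+\log(J/\delta))}{2^i\varepsilon^2}\sum_jR_jW_j+\frac{J^3\Lambda}\varepsilon\sum_jR_jN_j\Big)$$
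states. The $O(J^32^i)$ states needed between measurements are covered by the last term, because $2^i\le R/\varepsilon$. Summing over the $O(\Lambda)$ stages proves the lemma. ∎

To prove Theorem 1, write
$$F=G_0+\sum_{j=1}^{\ell}(G_j-G_{j-1}).$$
By (3) and Lemma 4, the term with index $j\in\{0,\ldots,\ell\}$ satisfies the bounds
$$R_j=78\ell\,2^{-j},\qquad W_j=O(2^j\ell),\qquad N_j=O(2^j\ell n|U|).$$
Hence $\sum_jR_jW_j=O(\ell^3)$ and $\sum_jR_jN_j=O(\ell^3n|U|)$.

Apply Lemma 8 with $J=\ell+1$ and accuracy $\varepsilon/2$. With probability at least $1-\delta$, the output is within $\varepsilon/2+\varepsilon/4$ of $H(p)$. Since $\Lambda=O(\log(n/\varepsilon))$ and $|U|=O(\log^2(n/\varepsilon))$, the number of states is
$$O\Big(\frac{\ell^7\log(\ell/\delta)}{\varepsilon^2}+\frac{n\,\ell^6\log^4(n/\varepsilon)}{\varepsilon}\Big).\qquad∎$$

The same bound holds for the mutual information $H(X)+H(Y)-H(X,Y)$ of a pair on $[n_1]\times[n_2]$, with $n=n_1n_2$. Indeed, a coin sum in a marginal is also a coin sum in the joint distribution, so Lemma 8 applies to the three decompositions together. Taking $X=Y$ shows that Theorem 2 holds as well, with $\min\{n_1,n_2\}$ in place of $n$.

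### 4.2 Proof of Theorem 3

The machine first finds the low-order part $r$ of its answer. Reading the whole alphabet again for every candidate high-order part, while holding $r$, would cost $n/\varepsilon$ states. It therefore consults a short coin sum $s_r$ assigned to $r$. This sum may be far from the entropy, but for each $p$ that happens for only a few values of $r$. In that case a short fingerprint identifies $r$ among these few values, so the machine can discard $r$ and recover it later.

Put $\rho=\varepsilon^{1/14}$, $\eta=\varepsilon/2$ and $g=\lceil24\rho/\eta\rceil$. Let $f=F_{j,4^j/n}$, where $j$ is the least integer with $26\ell2^{-j}\le\varepsilon/4$. By (3), $|f-H|\le\varepsilon/2$, and $f$ has length $\tilde O(n)$ and weight $\tilde O(\varepsilon^{-2})$. The following lemma is proved in the appendix.

**Lemma 9.** *Suppose that $n\ge\varepsilon^{-4}$. There are an integer $L=\tilde O(\rho^{-6})$ and coin sums $s_0,\ldots,s_{g-1}$, each of length $\tilde O(\rho n)$ and weight $\tilde O(1/\rho)$, such that for every $p$, fewer than $2L$ indices $r$ satisfy $|s_r(p)-f(p)|>2\rho$.*

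Call these indices *bad* for $p$. Let $q$ be the least prime that is at least $8L\log_2(g)/\delta$. Let $\phi_r$ be the polynomial over $\mathbb F_q$ whose coefficients are the binary digits of $r$. For distinct $r,r'<g$, the polynomials $\phi_r$ and $\phi_{r'}$ agree at no more than $\log_2g$ points.

Let $\mathrm{dec}(r,b)$ be the point of $(r+g\mathbb Z)\eta$ nearest to $b$. If $k\equiv r\pmod g$ and $|b-k\eta|<12\rho$, then $\mathrm{dec}(r,b)=k\eta$.

Let $I_0$ be $[-10,\log n+10]$, enlarged to the grid in use, and let $I_1=[-10\rho,10\rho]$. Every call to Lemma 7 has failure probability $\gamma=\delta/(16g)$. The machine repeats the following round until it produces an output.

1. Apply Lemma 7(b) to $f$ on $I_0$ at resolution $\eta$, obtaining $r=k\bmod g$.
2. Holding $r$, measure $s_r-f$ on $I_1$ at resolution $\rho$. Go to step 3 if the result is at most $8\rho$ in absolute value, and to step 4 otherwise.
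3. Holding $r$, measure $s_r$ on $I_0$ at resolution $\rho$, obtaining $b$. Output $\mathrm{dec}(r,b)$.
4. In one transition, draw $a\in\mathbb F_q$ uniformly and replace $r$ by $(a,v)=(a,\phi_r(a))$. Holding $(a,v)$, measure $f$ on $I_0$ at resolution $\rho$, obtaining $b$.
5. In one transition, draw $r'\in\{0,\ldots,g-1\}$ uniformly, start a new round if $\phi_{r'}(a)\ne v$, and otherwise replace $(a,v)$ by $r'$. Holding $(r',b)$, measure $s_{r'}-b$ on $I_1$ at resolution $\rho$. If the result exceeds $5\rho$ in absolute value, output $\mathrm{dec}(r',b)$. Otherwise start a new round.

*Correctness.* A round makes at most four calls to Lemma 7. Suppose that none of them fails. Then $|k\eta-f|\le\eta$, so $k\eta$ is within $\varepsilon$ of $H(p)$.

If the round reaches step 3, then $|s_r-f|\le9\rho$. Hence $s_r(p)\in I_0$ and $|b-k\eta|\le10\rho+\eta<12\rho$, so the output is $k\eta$.

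If the round reaches step 4, then $|s_r-f|>7\rho$ and $|b-f|\le\rho$. When $r'=r$, the fingerprint matches and $|s_{r'}-b|>6\rho$, so step 5 outputs $k\eta$. When $r'$ is not bad, $|s_{r'}-b|\le3\rho$, so step 5 produces no output.

It follows that a round produces an output with probability at least $(1-\gamma)^4/g\ge1/(2g)$. A wrong output requires either a failed call, or a bad index $r'\ne r$ with $\phi_{r'}(a)=\phi_r(a)$. This has probability at most
$$4\gamma+\frac{2L}g\cdot\frac{\log_2g}q\le\frac\delta{2g}.$$
Rounds are independent and identically distributed. So the machine halts almost surely, and its output is wrong with probability at most $\delta$.

*Number of states.* Lemma 7 gives the following counts.

| Step | Values held | States per held value |
|---|---|---|
| 1 | $1$ | $\tilde O\big((\varepsilon^{-1}+g^2)\varepsilon^{-3}+(g+\rho^{-1})n\big)$ |
| 2 | $g$ | $\tilde O(\varepsilon^{-2}\rho^{-1}+n)$ |
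| 3 | $g$ | $\tilde O\big(\rho^{-1}(\rho^{-2}+\rho n)\big)$ |
| 4 | $q^2=\tilde O(\rho^{-12})$ | $\tilde O\big(\rho^{-1}(\varepsilon^{-2}\rho^{-1}+n)\big)$ |
| 5 | $\tilde O(g/\rho)$ | $\tilde O(\rho^{-2}+\rho n)$ |

Since $n\ge\varepsilon^{-4}$, step 4 uses $\tilde O(\rho^{-13}n)$ states and every other step uses $\tilde O(gn)$. Both $\rho^{-13}$ and $g$ are $O(\varepsilon^{-13/14})$. ∎

## 5 Lower Bound

In this section we prove Theorem 2, using the family of distributions behind the $\varepsilon^{-2}\log^2n$ sample bound of Wu and Yang (2016). Let $p_\theta$ give mass $1-\theta$ to symbol $1$ and mass $\theta/(n-1)$ to each other symbol. For $\theta\in[1/6,1/3]$,
$$\frac{d}{d\theta}H(p_\theta)=\log\frac{(n-1)(1-\theta)}\theta\ge\log n.$$
Put $h=3\varepsilon/\log n\le1/6$ and $K=\lfloor1/(6h)\rfloor\ge1/(12h)$. Let $\theta_k=1/6+kh$ for $0\le k\le K$. Consecutive entropies $H(p_{\theta_k})$ differ by at least $3\varepsilon$.

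Take a valid $S$-state estimator. For $0<\theta<1$, the set of states reachable under $p_\theta$ does not depend on $\theta$, and we may discard all other states. Modify the chain so that at each step it returns to $M_0$ with probability $\zeta$. It is now irreducible, with stationary law
$$\pi_\theta=\zeta\sum_{t\ge0}(1-\zeta)^t\,\mathrm{Law}_\theta(M_t),$$
where $M_t$ is the original chain. There are finitely many $\theta_k$, so for small enough $\zeta$ the error probability under every $\pi_{\theta_k}$ is at most $\delta'=4\delta/3\le1/3$.

The Markov chain tree theorem (see Leighton and Rivest, 1986) states that in an irreducible chain, the stationary probability of $s$ is proportional to the sum, over spanning trees directed towards $s$, of the product of the transition probabilities along the tree. Here every transition probability has the form $a(1-\theta)+b\theta$ with $a,b\ge0$. With $z=\log(\theta/(1-\theta))$, it follows that
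$$\pi_\theta(s)\propto\sum_{j=0}^{S-1}a_{s,j}e^{jz}$$
for constants $a_{s,j}\ge0$. So $\pi_\theta$ is a marginal of the exponential family $Q_z(s,j)\propto a_{s,j}e^{jz}$.

Let $\mu(z)\in[0,S-1]$ be the mean of $j$ under $Q_z$, and let $z_k$ correspond to $\theta_k$. The set of states that are correct for $\theta_k$ has probability at least $1-\delta'$ under $Q_{z_k}$, and at most $\delta'$ under $Q_{z_{k+1}}$. The data processing inequality gives
$$\begin{aligned}(z_{k+1}-z_k)\big(\mu(z_{k+1})-\mu(z_k)\big)&=D_{\mathrm{KL}}(Q_{z_k}\|Q_{z_{k+1}})+D_{\mathrm{KL}}(Q_{z_{k+1}}\|Q_{z_k})\\&\ge2(1-2\delta')\log\frac{1-\delta'}{\delta'}\ \ge\ c\log\frac1\delta\end{aligned}$$
for an absolute constant $c>0$. On $[1/6,1/3]$ we have $dz/d\theta\le8$, so $z_{k+1}-z_k\le8h$. Summing over $k$,
$$S\ \ge\ \mu(z_K)-\mu(z_0)\ \ge\ \frac{cK\log(1/\delta)}{8h}=\Omega\Big(\frac{\log^2n\,\log(1/\delta)}{\varepsilon^2}\Big).\qquad∎$$

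## References

- J. Acharya, S. Bhadane, P. Indyk and Z. Sun. Estimating entropy of distributions in constant space. *NeurIPS*, 2019.
- M. Aliakbarpour, A. McGregor, J. Nelson and E. Waingarten. Estimation of entropy in constant space with improved sample complexity. *NeurIPS*, 2022.
- T. Berg, O. Ordentlich and O. Shayevitz. On the memory complexity of uniformity testing. *COLT*, 2022.
- T. Berg, O. Ordentlich and O. Shayevitz. Memory complexity of estimating entropy and mutual information. *IEEE Trans. Inf. Theory*, 71(5):3334–3349, 2025.
- A. Beskos, O. Papaspiliopoulos and G. Roberts. Retrospective exact simulation of diffusion sample paths with applications. *Bernoulli*, 2006.
- M. Capalbo, O. Reingold, S. Vadhan and A. Wigderson. Randomness conductors and constant-degree lossless expanders. *STOC*, 2002.
- J. Cook, J. Li, I. Mertz and E. Pyne. The structure of catalytic space: capturing randomness and time via compression. *STOC*, 2025.
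- M. Giles. Multilevel Monte Carlo path simulation. *Operations Research*, 2008.
- M. Hellman and T. Cover. Learning with finite memory. *Ann. Math. Statist.*, 1970.
- A. Jain and H. Tyagi. Effective memory shrinkage in estimation. *ISIT*, 2018.
- J. Jiao, K. Venkat, Y. Han and T. Weissman. Minimax estimation of functionals of discrete distributions. *IEEE Trans. Inf. Theory*, 2015.
- A. Kitaev. Quantum measurements and the Abelian stabilizer problem. arXiv:quant-ph/9511026, 1995.
- F. T. Leighton and R. Rivest. Estimating a probability using finite memory. *IEEE Trans. Inf. Theory*, 1986.
- Z. Lyu and Z. Huang. Optimal sample complexity for streaming entropy estimation. arXiv:2612.32352, 2026.
- G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, 1981.
- F. Samaniego. Estimating a binomial parameter with finite memory. *IEEE Trans. Inf. Theory*, 1973.
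- G. Valiant and P. Valiant. Estimating the unseen. *STOC*, 2011.
- Y. Wu and P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inf. Theory*, 2016.
- Z. Zhang. Entropy estimation in Turing's perspective. *Neural Computation*, 2012.

## Appendix A. Proof of Lemma 4

Let $d=\lceil\log_2(16n/\varepsilon)\rceil$. Dropping the range $u\le2^{-d}$ from the integral in (2) changes it by at most $2^{-d}$. On each interval $[2^{-l},2^{1-l}]$, for $1\le l\le d$, use the $d$-point Gauss–Legendre rule. Its nodes are interior, its weights are positive and sum to $2^{-l}$, and it is exact for polynomials of degree below $d$. This defines $U$ and $\omega$, with $|U|=d^2$.

For $x\in\{0,1\}$ the integrand vanishes. For $0<x<1$ we have $c_u(x)=x/(u+\xi)$, where $\xi=x/(1-x)$. Expand this as a geometric series about the midpoint $v$ of the interval. The remainder after $d$ terms is
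$$c_u(x)\Big(\frac{v-u}{v+\xi}\Big)^d,$$
which is at most $3^{-d}$ in absolute value because $|v-u|\le v/3$. The rule therefore errs by at most $2\cdot3^{-d}2^{-l}$ on this interval. Summing over intervals and symbols gives $|F-H|\le3n2^{-d}\le\varepsilon/4$.

The nodes $u\le t$ lie in intervals with $2^{-l}<t$, whose total length is below $2t$. The nodes $u>1/n$ lie in intervals with $l\le\ell$, and each such interval contributes at most $1$ to $\sum\omega_u/u$. ∎

## Appendix B. Proof of Lemma 5

Choose $h_1,\ldots,h_D$ independently and uniformly at random. Fix $A\subseteq[n]$ of size $a\ge1$, and reveal the hash values on $A$ one at a time. Each value repeats an earlier value of the same map with conditional probability at most $a/m$. So $\sum_d(a-|h_d(A)|)$ is stochastically dominated by a binomial variable $Y$ with mean at most $a^2D/m$.

Apply the Chernoff bound $\Pr(Y\ge t)\le2^{-t}$, valid for $t\ge6\,\mathbb EY$, with $t=6a^2D/m+2a\ell$. Since $\sum_{a=1}^nn^a2^{-2a\ell}<1$, there is a choice of maps for which
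$$\frac1D\sum_{d}\big(|A|-|h_d(A)|\big)\le\frac{6|A|^2}m+2^{-j}|A|\qquad\text{for all }A\subseteq[n]. \tag{4}$$

Fix these maps and a distribution $p$. Independently, let $h$ be uniform among the maps, let $X_0,X_1,\ldots$ be samples from $p$, and let $\Pr(T=t)=u(1-u)^{t-1}$ for $t\ge1$. Summing a geometric series gives $u\,c_u(x)=x\,\mathbb E(1-x)^T$. Hence $u$ times the difference in the lemma equals
$$\Pr\big(X_0\notin\{X_1,\ldots,X_T\}\big)-\Pr\big(h(X_0)\notin\{h(X_1),\ldots,h(X_T)\}\big).$$
The second event is contained in the first. So this is the probability that the symbol at position $0$ occurs only once among $X_0,\ldots,X_T$ and shares its hash value with another element of $A=\{X_0,\ldots,X_T\}$.

At most $2(|A|-|h(A)|)$ of the $T+1$ positions have this property. By exchangeability and (4), its probability given $T$ is at most $12(T+1)/m+2^{1-j}$. Since $\mathbb E(T+1)\le2/u$ and $m\ge2^j/u$, the unconditional probability is at most $26\cdot2^{-j}$. ∎

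## Appendix C. Proof of Lemma 9

Let $G=G_i$, where $i$ is the least integer with $26\ell2^{-i}\le\rho$. Both $f$ and $G$ lie in $[F-\rho,F]$, so $|G-f|\le\rho$. Write $G=\sum_{l\le N}w_lx_l$, where $x=x(p)\in[0,1]^N$ is the vector of heads probabilities. Here $w_l\ge0$, $N=\tilde O(n/\rho)$, and $W=\sum_lw_l=\tilde O(1/\rho)$. Set
$$T=\big\lceil\rho n+(W/\rho)^2\log g\big\rceil,\qquad\kappa=\frac{T\rho^2}{W^2}\ge\log g,\qquad L=\Big\lceil\frac{N+2}\kappa\Big\rceil .$$
Then $T=\tilde O(\rho n)$, because $n\ge\varepsilon^{-4}$. Also $L=\tilde O(\rho^{-6})$, because $\kappa\ge\rho^3n/W^2$.

For each $r$, draw $T$ independent indices with probabilities $w_l/W$. Let $s_r$ be $W/T$ times the sum of the corresponding $x_l$. This is a coin sum of length $T$ and weight $W$, with expectation $G$.

Fix $x\in\{0,1\}^N$ and a set $A$ of $L$ values of $r$. Hoeffding's inequality gives
$$\Pr\Big(\Big|\sum_{r\in A}(s_r-G)\Big|\ge L\rho\Big)\le2e^{-2L\kappa}.$$
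A union bound over $x$ and $A$ gives a total of at most $2^{N+1}g^Le^{-2L\kappa}\le2^{N+1}e^{-L\kappa}<1$. So for some choice of the $s_r$, we have $|\sum_{r\in A}(s_r-G)|<L\rho$ for all such $x$ and $A$. The sums are linear in $x$, so the inequality extends to all $x\in[0,1]^N$.

For every $p$, therefore, fewer than $L$ indices have $s_r-G>\rho$, and fewer than $L$ have $s_r-G<-\rho$. All other indices satisfy $|s_r-f|\le2\rho$. ∎
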